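\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bk}{\backslash}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The lattice point remainder over shears]{A short proof of the mean square bound for the lattice point remainder over shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

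\begin{abstract}
We give a short proof of Kelmer's bound for the mean square, over the shears of a lattice, of the remainder when counting lattice points in a ball in $\R^d$. The proof uses no induction on the dimension, and it removes the logarithmic factor from the bound.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 2$ and let $B_T\subset\R^d$ be the open ball of radius $T$ about the origin. Given a lattice $\Lambda\subset\R^d$, write $\cN_{B_T}(\Lambda)$ for the number of its points in $B_T$, and
$$\cR_{B_T}(\Lambda)=\cN_{B_T}(\Lambda)-\frac{\vol(B_T)}{\vol(\R^d/\Lambda)}$$
for the remainder.

Every lattice satisfies Landau's bound $\cR_{B_T}(\Lambda)=O_\Lambda(T^{d-2+\frac{2}{d+1}})$, and for $\Z^d$ the exponent cannot be taken below $d-2$. For generic lattices, G\"otze \cite{Gotze} conjectured the bound $O(T^{\frac{d-1}{2}+\epsilon})$. Kelmer proved that this holds in mean square over shears, first in the plane \cite{Kelmer2} and then in all dimensions \cite{Kelmer}. Here the shears of $\Z^dg$ are the lattices $\Z^dug$, with $u$ in the group $U_d(\R)$ of upper triangular matrices with ones on the diagonal. We give a simpler proof of his theorem, in the following stronger form.

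\begin{thm}\label{t:main}
Let $g\in\GL_d(\R)$, and let $du$ be Lebesgue measure in the entries of $u$ above the diagonal. There is $c=c(g)$ such that
$$\int_{U_d(\Z)\bk U_d(\R)}|\cR_{B_T}(\Z^dug)|^2\,du\leq c\,T^{d-1}\qquad (T\geq1).$$
\end{thm}

\begin{rem}
The bound in \cite[Theorem 1]{Kelmer} is $cT^{d-1}\log^2(T)$, to be understood for $T$ bounded away from $1$. The order $T^{d-1}$ is best possible in every dimension. In \cite{Kelmer2,Kelmer} a lower bound of this order along a sequence of radii is given for $d=2,3,5$, and the general case is left open. We supply it in Remark \ref{r:sharp}.
\end{rem}

Only about half of the entries of $u$ take part in the proof. Put
$$l=\lfloor d/2\rfloor,\qquad k=d-l,\qquad v_X=\begin{pmatrix}I_l&X\\0&I_k\end{pmatrix},$$
where $X$ is a real $l\times k$ matrix. The lattice $\Z^dv_Xg$ depends only on the class of $X$ in the torus $\bT=(\R/\Z)^{l\times k}$, and we deduce Theorem \ref{t:main} from a bound on this torus.

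\begin{thm}\label{t:torus}
For $g\in\GL_d(\R)$ and $T\geq1$,
$$\int_{\bT}|\cR_{B_T}(\Z^dv_Xg)|^2\,dX\leq c\,T^{d-1},$$
where $c$ can be chosen uniformly for $g$ in a compact set.
\end{thm}

This also implies \cite[Theorem 2]{Kelmer}, again without the logarithm. That theorem concerns the subgroups $U_{d,j}\leq U_d$, $j\leq l$, of matrices whose first $j$ columns are those of the identity.

Bounds of similar strength are known for other families. Translates of a ball were treated by Kendall \cite{Kendall} and Kendall and Rankin \cite{KR}. In dimensions two and three, diagonal deformations were treated by Hofmann, Iosevich and Weidinger \cite{HIW}, and compact sets of lattices by Holmin \cite{Holmin}. For compact sets in any dimension we obtain the following, which appears in \cite{Kelmer} with an additional factor $\log^2(T)$.

\begin{cor}\label{c:compact}
Let $\mu$ be the invariant probability measure on $\SL_d(\Z)\bk\SL_d(\R)$ and let $\cC$ be a compact subset of this space. Then
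$$\int_\cC|\cR_{B_T}(\Lambda)|^2\,d\mu(\Lambda)\leq c(\cC)\,T^{d-1}\qquad(T\geq1).$$
\end{cor}

The proof in \cite{Kelmer} removes one coordinate at a time. This leads to an inductive formula with $d-1$ oscillatory sums, smoothed to different degrees, and to separate estimates for the smoothed and unsmoothed ones. We instead cut the ball once, into slices of dimension $k$. The count then has three parts: the total volume of the slices, the error in the central slice, and the errors in the other slices. Because the cut is made in the middle, we have both
\begin{equation}\label{e:middle}
l<\tfrac{d+1}{2}\qquad\text{and}\qquad k-1\leq\tfrac{d-1}{2}.
\end{equation}
By the first inequality, Poisson summation for the first part converges absolutely. By the second, the trivial bound for the central slice is good enough. The third part needs one application of Parseval's identity.

\subsection*{Acknowledgments}
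The separation of the count into a smoothed sum and an oscillatory sum is due to Kelmer; for $d=2$, formula \eqref{e:slice} is his starting point in \cite{Kelmer2}. Lemma \ref{l:smooth}, with its threshold $l\leq d/2$, is the estimate he uses for \cite[Theorem 2]{Kelmer}. The Fourier expansion of the remainder for a translated lattice is Kendall's \cite{Kendall}. Equal frequencies are counted as in Franel's integral of a product of two sawtooth functions \cite{Franel}. Lemma \ref{l:ball} and its proof are classical. What we add is the single cut in the middle dimension and the direct treatment of the resulting oscillatory sum. No result of \cite{Kelmer2,Kelmer} is assumed.

\section{Preliminary estimates}
We need one estimate for a smoothed sum and one for an oscillatory sum. Both come from the decay of the Fourier transform of a ball.

\subsection{Notations}
Vectors are rows, $e(t)=e^{2\pi it}$, and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. We abbreviate $\cN_{B_T}(\Z^dg)$ and $\cR_{B_T}(\Z^dg)$ to $\cN_T(g)$ and $\cR_T(g)$. The open ball of radius $r$ about $0\in\R^j$ is $B_r^{(j)}$, and $\chi_r^{(j)}$ is its indicator function. For $M\in\GL_j(\R)$ let $M^*$ be the inverse transpose. If $f\in L^1(\R^j)$ and $\xi\in\Z^j$, then by unfolding
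\begin{equation}\label{e:unfold}
\int_{(\R/\Z)^j}\sum_{m\in\Z^j}f((m+y)M)\,e(-y\cdot\xi)\,dy=\frac{\hat f(\xi M^*)}{|\det M|}.
\end{equation}

Fix $T\geq1$, $A\in\GL_l(\R)$ and $D\in\GL_k(\R)$, and put
$$r_n=\sqrt{T^2-\norm{nA}^2}\qquad(n\in\Z^l,\ \norm{nA}<T).$$
In this section and the next, the constants implied by $\ll$ and $O(\cdot)$ depend only on $d$ and on an upper bound for the operator norms of $A^{\pm1}$ and $D^{\pm1}$.

\subsection{Oscillatory integrals}
We include a proof of the following standard bound for completeness (compare \cite[Chapter IV]{SW}).

\begin{lem}\label{l:ball}
For $1\leq j\leq d$, $r>0$ and $0\neq\xi\in\R^j$,
$$|\hat\chi_r^{(j)}(\xi)|\ll r^{\frac{j-1}{2}}\norm{\xi}^{-\frac{j+1}{2}}.$$
\end{lem}
\begin{proof}
By scaling we may take $r=1$. The bound is then trivial unless $\rho=\norm\xi>1$. The transform is a constant multiple of $\int_{-1}^1(1-z^2)^{\frac{j-1}{2}}e(\rho z)\,dz$. The integrand is holomorphic in the half strip $|\operatorname{Re}z|<1$, $\operatorname{Im}z>0$, is continuous on its closure, and decays exponentially there. So we may move the path to the two rays $z=\pm1+is/\rho$, $s\geq0$. On them $|1-z^2|\leq s(2+s)/\rho$, so the integral has absolute value at most
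\[
2\rho^{-\frac{j+1}{2}}\int_0^\infty(s(2+s))^{\frac{j-1}{2}}e^{-2\pi s}\,ds\ll\rho^{-\frac{j+1}{2}}.\qedhere
\]
\end{proof}

\subsection{Smoothed sums}
The total volume of the slices is
$$P_T=\sum_{\norm{nA}<T}\vol(B^{(k)}_{r_n}).$$

\begin{lem}\label{l:smooth}
We have $P_T=\vol(B_T)/|\det A|+O(T^{\frac{d-1}{2}})$.
\end{lem}
\begin{proof}
The function $f(x)=\int_{\R^k}\chi_T^{(d)}(x,y)\,dy$ on $\R^l$ is continuous with compact support, and $\hat f(\xi)=\hat\chi_T^{(d)}(\xi,0)$. By Lemma \ref{l:ball} and the first inequality in \eqref{e:middle},
$$\sum_{0\neq\xi\in\Z^l}|\hat f(\xi A^*)|\ll T^{\frac{d-1}{2}}\sum_{0\neq\xi\in\Z^l}\norm\xi^{-\frac{d+1}{2}}\ll T^{\frac{d-1}{2}}.$$
By \eqref{e:unfold}, the continuous function $y\mapsto\sum_nf((n+y)A)$ thus has an absolutely convergent Fourier series. Evaluating it at $y=0$ gives
\begin{equation}\label{e:poisson}
P_T=\sum_{n\in\Z^l}f(nA)=\frac{1}{|\det A|}\sum_{\xi\in\Z^l}\hat\chi_T^{(d)}(\xi A^*,0),
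\end{equation}
and $\xi=0$ contributes the main term.
\end{proof}

\subsection{Oscillatory sums}
For $y\in(\R/\Z)^k$ let
$$E_r(y)=\sum_{m\in\Z^k}\chi_r^{(k)}((m+y)D)-\frac{\vol(B_r^{(k)})}{|\det D|}$$
be the remainder for the translated lattice $(\Z^k+y)D$. This is a bounded function of $y$. By \eqref{e:unfold} and Lemma \ref{l:ball}, its Fourier coefficients satisfy
\begin{equation}\label{e:coeff}
\hat E_r(0)=0,\qquad|\hat E_r(\xi)|\ll T^{\frac{k-1}{2}}\norm\xi^{-\frac{k+1}{2}}\qquad(0<r\leq T,\ 0\neq\xi\in\Z^k).
\end{equation}
The errors in the noncentral slices will add up to
$$H_T(X)=\sum_{0<\norm{nA}<T}E_{r_n}(nX)\qquad(X\in\bT).$$

\begin{prop}\label{p:meansquare}
We have $\int_\bT|H_T(X)|^2\,dX\ll T^{d-1}$.
\end{prop}
\begin{proof}
For $n\neq0$ the map $X\mapsto nX$ from $\bT$ to $(\R/\Z)^k$ preserves measure, so
$$E_{r_n}(nX)=\sum_{\xi\neq0}\hat E_{r_n}(\xi)\,e(nX\cdot\xi)\qquad\text{in }L^2(\bT).$$
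The frequency of the character $X\mapsto e(nX\cdot\xi)$ is the matrix $n\otimes\xi=(n_i\xi_j)$. Parseval's identity therefore gives
\begin{equation}\label{e:parseval}
\int_\bT|H_T(X)|^2\,dX=\sum_{n\otimes\xi=n'\otimes\xi'}\hat E_{r_n}(\xi)\overline{\hat E_{r_{n'}}(\xi')},
\end{equation}
where all four integer vectors are nonzero and $\norm{nA},\norm{n'A}<T$.

If $n\otimes\xi=n'\otimes\xi'$, then $n$ and $n'$ are proportional. So $n=ap$ and $n'=bp$ for some coprime nonzero integers $a,b$ and some $0\neq p\in\Z^l$. The equation becomes $a\xi=b\xi'$, whence $\xi=b\eta$ and $\xi'=a\eta$ with $0\neq\eta\in\Z^k$. By \eqref{e:coeff}, the corresponding term of \eqref{e:parseval} is
$$O\big(T^{k-1}|ab|^{-\frac{k+1}{2}}\norm\eta^{-k-1}\big).$$
Moreover, $\norm{pA}<T/\sqrt{|ab|}$. The number of nonzero $p\in\Z^l$ with $\norm{pA}<\rho$ is $O(\rho^l)$ for all $\rho>0$, since there are none when $\rho\leq\norm{A^{-1}}^{-1}$. Hence
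$$\int_\bT|H_T(X)|^2\,dX\ll T^{k+l-1}\sum_{a,b\geq1}(ab)^{-\frac{k+l+1}{2}}\sum_{0\neq\eta\in\Z^k}\norm\eta^{-k-1}.$$
As $k+l=d\geq2$, both series converge.
\end{proof}

\section{Slicing formula}
Given $g\in\GL_d(\R)$, choose an orthogonal matrix $\kappa$ taking the span of the last $k$ rows of $g$ to $\{0\}\times\R^k$. Then $g\kappa$ is block upper triangular, so we can write
$$g\kappa=v_C\diag(A,D)$$
with $A\in\GL_l(\R)$, $D\in\GL_k(\R)$ and $C$ an $l\times k$ matrix. The matrices $A^{\pm1},D^{\pm1}$ are the diagonal blocks of $(g\kappa)^{\pm1}$, so their norms are at most $\max(\norm g,\norm{g^{-1}})$. Our implied constants are therefore uniform for $g$ in a compact set.

\begin{lem}\label{l:slice}
With these $A$, $C$ and $D$, for every $X\in\bT$,
\begin{equation}\label{e:slice}
\cN_T(v_Xg)=\frac{P_T}{|\det D|}+E_T(0)+H_T(X+C).
\end{equation}
\end{lem}
\begin{proof}
Put $Y=X+C$. Applying $\kappa$ does not change the count, and the points of $\Z^dv_Xg\kappa$ are $(nA,(m+nY)D)$ with $n\in\Z^l$ and $m\in\Z^k$. Such a point lies in $B_T$ exactly when $\norm{nA}<T$ and $\norm{(m+nY)D}<r_n$. For each such $n$, the number of admissible $m$ is $\vol(B_{r_n}^{(k)})/|\det D|+E_{r_n}(nY)$. Now sum over $n$, noting that $r_0=T$.
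\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{t:torus}]
We bound the central slice by Gauss's argument. Let $\delta=\sqrt k\,\norm D$. The disjoint cells $(m+[0,1)^k)D$ with $\norm{mD}<T$ lie in $B^{(k)}_{T+\delta}$ and cover the (possibly empty) ball $B^{(k)}_{T-\delta}$. Comparing volumes and using the second inequality in \eqref{e:middle}, we get
$$|E_T(0)|\ll T^{k-1}\leq T^{\frac{d-1}{2}}.$$
Since $|\det A\det D|=|\det g|$, Lemmas \ref{l:slice} and \ref{l:smooth} now give
$$\cR_T(v_Xg)=H_T(X+C)+O(T^{\frac{d-1}{2}}).$$
Square, integrate over $X\in\bT$, and apply Proposition \ref{p:meansquare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:compact}]
Let $G\leq\GL_d(\R)$ be a closed subgroup containing all the $v_X$, let $dh$ be a left Haar measure on $G$, and let $\Omega\subset G$ be compact. With $Q=[0,1]^{l\times k}$, the set $\Omega'=\{v_{-X}h:X\in Q,\ h\in\Omega\}$ is compact. For each $X\in Q$ we have $\Omega\subset v_X\Omega'$, so
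$$\int_\Omega|\cR_T(hg)|^2\,dh\leq\int_{\Omega'}|\cR_T(v_Xhg)|^2\,dh.$$
Integrate over $X\in Q$, exchange the integrals, and apply Theorem \ref{t:torus} on the compact set $\Omega'g$. This gives
$$\int_\Omega|\cR_T(hg)|^2\,dh\leq c\,T^{d-1}$$
with $c$ independent of $T\geq1$.

For Theorem \ref{t:main}, take $G=U_d(\R)$, whose Haar measure is $du$, and let $\Omega$ consist of its elements with all entries in $[0,1]$. This set contains a fundamental domain for $U_d(\Z)$. The same choice works for $G=U_{d,j}(\R)$ with $j\leq l$. For Corollary \ref{c:compact}, take $G=\SL_d(\R)$, $g=I$, and a compact set $\Omega$ whose image contains $\cC$.
\end{proof}

\begin{rem}\label{r:sharp}
To see that Theorem \ref{t:main} is sharp, consider the average
$$M_d(T)=\int_{U_d(\Z)\bk U_d(\R)}\cR_T(u)\,du.$$
The identities \eqref{e:poisson} and \eqref{e:slice} also hold, with the same proofs, for the splitting $l=1$, $k=d-1$. Using this splitting, write $u=v_X\diag(1,u')$. Then $du=dX\,du'$, and we get a fundamental domain by letting $X$ range over $[0,1)^{d-1}$ and $u'$ over a fundamental domain for $U_{d-1}(\Z)$ in $U_{d-1}(\R)$. Here $A=1$ and $D=u'$, the term $E_T(0)$ is the remainder for $\Z^{d-1}u'$, and $H_T$ has mean zero. Thus
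$$M_d(T)=2\sum_{q\geq1}\hat\chi_T^{(d)}(q,0)+M_{d-1}(T).$$
The last term is $O(T^{\frac{d-2}{2}})$, by Theorem \ref{t:main} and Cauchy--Schwarz if $d\geq3$, and trivially if $d=2$. We now use the classical formulas \cite[Chapter IV]{SW}
\begin{align*}
\hat\chi_T^{(d)}(\xi)&=(T/\norm\xi)^{d/2}J_{d/2}(2\pi T\norm\xi),\\
J_{d/2}(x)&=\sqrt{\tfrac{2}{\pi x}}\cos\big(x-\tfrac{\pi(d+1)}{4}\big)+O(x^{-3/2})\qquad(x\geq1).
\end{align*}
They give
$$M_d(T)=T^{\frac{d-1}{2}}\Phi(T)+O(T^{\frac{d-2}{2}}),\qquad
\Phi(T)=\frac2\pi\sum_{q\geq1}\frac{\cos\big(2\pi qT-\frac{\pi(d+1)}{4}\big)}{q^{(d+1)/2}}.$$
The function $\Phi$ is continuous, has period one and mean zero, and does not vanish identically. So $\Phi(\tau)>0$ for some $\tau$, and $M_d(T)\gg T^{\frac{d-1}{2}}$ for all large $T\in\tau+\N$. By Cauchy--Schwarz, the mean square in Theorem \ref{t:main} with $g=I$ is $\gg T^{d-1}$ for these $T$.
\end{rem}

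\end{document}
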